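\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\des{\mathsf{des}}
\def\maj{\mathsf{maj}}
\def\exc{\mathsf{exc}}
\def\den{\mathsf{den}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\bfa{\mathbf{a}}
\def\bfb{\mathbf{b}}

\begin{document}
\begin{center}
{\Large\bf Irreducibility and Galois groups of\\[2mm] Euler--Mahonian polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The Euler--Mahonian polynomial $A_n(t,q)$ enumerates permutations by descents and major index. It also enumerates them by excedances and Denert's statistic, and so is the numerator of Denert's genus zeta function. At $q=1$ it is the Eulerian polynomial, whose irreducibility (after removing the factor $1+t$ for even $n$) is a long-standing conjecture. We prove the $q$-analogue of this conjecture for every $n\ge3$: the polynomial $A_n(t,q)$, divided by $1+q^{n/2}t$ when $n$ is even, is absolutely irreducible. Its Galois group over $\CC(q)$ is the full hyperoctahedral group, and for each $n$ the same group occurs over $\QQ$ at all but finitely many positive integers $q$. We also factor completely the $r$-Euler--Mahonian polynomials, which are the distributions of the $g$-gap $\ell$-level statistics. This is done for all permutations, and for multipermutations of $\{1^k,\ldots,n^k\}$ when $n-r\ge 50k^2$.

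\section{Introduction}
Throughout, $M=\{1^k,2^k,\ldots,n^k\}$ and $m=nk$. We write $\mathfrak S_M$ for the set of words $\omega=\alpha_1\cdots\alpha_m$ that rearrange $M$, so that $k=1$ gives the permutations of $[n]=\{1,\ldots,n\}$.

Let $r\ge1$. A position $i$ is an {\em $r$-descent} of $\omega$ if $\alpha_i\ge\alpha_{i+1}+r$, and $r\des(\omega)$ counts these positions. The {\em $r$-major index} $r\maj(\omega)$ of Rawlings \cite{Raw,Raw1} is the sum of the $r$-descents plus the number of pairs $i<j$ with $\alpha_j<\alpha_i<\alpha_j+r$. For $1\le r<n$, the {\em $r$-Euler--Mahonian polynomial} is
$$
A^{(r)}_{n,k}(t,q)=\sum_{\omega\in\mathfrak S_M}t^{r\des(\omega)}q^{r\maj(\omega)}.
$$
We omit $r$ or $k$ from the notation when it equals $1$. For $r=1$ the two statistics are the usual $\des$ and $\maj$, and $A_n(t,q)$ is the $q$-Eulerian polynomial of Carlitz \cite{Carlitz}.

Denert \cite{Denert} met the pair $(\exc,\den)$ while computing the genus zeta function of a local hereditary order. She conjectured that its distribution on permutations is $A_n(t,q)$. Foata and Zeilberger \cite{FZ} proved this, and Han \cite{Han} extended it to words. Carnevale and Tielker \cite{CT} then showed that the numerator of the zeta function with local invariant $(k,\ldots,k)$ is $A_{n,k}(q^{-ms},q)$, where $q$ is the size of the residue field.

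Liu \cite{Liu1,Liu2} introduced $g$-gap $\ell$-level versions of these statistics. Huang, Wen and Yan \cite{HWY} carried them over to words. They proved that $(g\des_\ell,g\maj_\ell)$ and $(g\exc_\ell,g\den_{\ell'})$, for $1\le\ell'\le g+\ell$, all have distribution $A^{(r)}_{n,k}$ on $\mathfrak S_M$, where $r=g+\ell-1$. On permutations, Li and Zheng \cite{LZ} recently classified a larger family of descent-type pairs by means of $q$-hit polynomials.

These results lead to one family of polynomials, and we ask what that family looks like algebraically. The real zeros in $t$ have been studied for $q>0$ (see \cite{SV,LZ}), but much less is known about factorization. Carnevale and Voll \cite{CV} studied {\em unitary} factors, that is, factors $f(t^aq^b)$ where all zeros of $f$ lie on the unit circle. They found these for $A_n(t,q)$ and conjectured the answer for all multisets. The expected factor is $1+q^{m/2}t$, and it occurs when
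\begin{equation}\label{eq-exc}
r=1,\qquad n\text{ is even},\qquad k\text{ is odd}.
\end{equation}
For $A=A^{(r)}_{n,k}$, we put $A^*=A/(1+q^{m/2}t)$ if \eqref{eq-exc} holds, and $A^*=A$ otherwise. It is conjectured that $A_n^*(t,1)$ is irreducible over $\QQ$ for all $n\geq 3$; see Heidrich \cite{Hei}, who proved special cases, and the discussion in \cite{CV}. Our first result is the $q$-analogue of this conjecture, for every $n$ and every $r$.

\begin{theorem}\label{th-perm}
Let $n\ge3$, $1\le r<n$ and $A=A^{(r)}_n$. Then $A^*$ is irreducible in $\CC(q)[t]$.
\end{theorem}

Thus $A^*$ has no proper factors other than polynomials in $q$ alone. For $r=1$ there are none of those, since $A_n(0,q)=1$. Table \ref{table1} shows some small cases.

\begin{table}[ht]
\centering
\caption{Some Euler--Mahonian polynomials in factored form.}\label{table1}
\medskip
\begin{tabular}{ll}
\toprule
$A_3$ & $1+(2q+2q^2)t+q^3t^2$\\[1mm]
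$A_4$ & $(1+q^2t)\,\big(1+(3q+4q^2+3q^3)t+q^4t^2\big)$\\[1mm]
$A_4^{(2)}$ & $(1+q)\,\big((1+q)^2+(2q^2+3q^3+2q^4)t+q^5t^2\big)$\\[1mm]
$A_{2,3}$ & $(1+q^3t)\,\big(1+(q+2q^2+2q^3+2q^4+q^5)t+q^6t^2\big)$\\
\bottomrule
\end{tabular}
\end{table}

The zeros of $A_n^*$ form $h=\lfloor (n-1)/2\rfloor$ pairs, each with product $q^{-n}$. The Galois group therefore lies in the hyperoctahedral group $B_h$, of order $2^hh!$. We show that there is no further restriction.

\begin{theorem}\label{th-gal}
For every $n\ge3$, the Galois group of $A_n^*$ over $\CC(q)$ is $B_h$.
\end{theorem}

For multipermutations we prove the following.

\begin{theorem}\label{th-word}
Let $k\ge2$, $r\ge1$, $n-r\ge50k^2$ and $A=A^{(r)}_{n,k}$. Then $A^*$ is irreducible in $\CC(q)[t]$.
\end{theorem}

The next corollary describes the numerator of Denert's zeta function for all but finitely many residue fields.

\begin{corollary}\label{cor-int}
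Fix $n$ and $k$, with either $k=1$ and $n\ge3$, or $n>50k^2$. For all but finitely many positive integers $q$, the polynomial $A^*_{n,k}(t,q)$ is irreducible over $\QQ$. If $k=1$, its Galois group is $B_h$ for all but finitely many such $q$.
\end{corollary}

The proofs start from the observation that all the zeros are Laurent series in $q$ with rational coefficients. These coefficients have denominators, whereas a factor must have integer coefficients. Obtaining Galois elements from a large prime goes back to Schur; see Coleman \cite{Col}. Here we use the prime to build a chain of subgroups from the $p$-adic growth of the series. Corollary \ref{cor-int} uses Runge's method \cite{Runge}.

\begin{remark}
We do not prove the conjecture at $q=1$, and we do not settle arbitrary multisets. One further case is easy. For $\{1^a,2^b\}$ with $a>b\ge1$, the distribution of $(\des,\maj)$ is MacMahon's sum $\sum_jt^jq^{j^2}{a\brack j}{b\brack j}$. It is irreducible over $\CC(q)$ by Eisenstein's criterion at a primitive $a$-th root of unity.
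\end{remark}

\section{Proofs}
We use the standard notation $[j]_q!$, ${a\brack b}$ and $(t;q)_j=\prod_{i=0}^{j-1}(1-tq^i)$. The cyclotomic polynomials in $q$ are $\Phi_e$, and $\mu$ is the M\"obius function. Put
$$
A=A^{(r)}_{n,k},\qquad \nu=n-r+1,\qquad L=(r-1)k,
$$
so that $m=L+\nu k$, and let
$$
P(z)=\prod_{s=1}^{L}(1-zq^s)\prod_{s=L+1}^{L+k}(1-zq^s)^{\nu}=\sum_{j=0}^mp_jz^j .
$$
The following identity is due to Rawlings \cite{Raw1}, and to MacMahon when $r=1$. We include the usual proof.

\begin{lemma}\label{lem-prod}
We have
\begin{equation}\label{eq-prod}
\frac{(q;q)_k^n\,A(t,q)}{(t;q)_{m+1}}=\sum_{j\ge0}t^jP(q^j)=\sum_{j=0}^m\frac{p_j}{1-tq^j}.
\end{equation}
\end{lemma}
\begin{proof}
Place bars in the $m+1$ gaps of a word, with at least one bar at each $r$-descent. A bar with $i$ letters to its left has weight $tq^i$, and each pair $i<j$ with $\alpha_j<\alpha_i<\alpha_j+r$ has weight $q$. The total weight of all barred words is $A/(t;q)_{m+1}$.

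Now start with $j$ bars and insert the letters in increasing order. When inserting $a$, call a {\em marker} either a bar or one of the $\kappa_a=k\min\{a-1,r-1\}$ letters strictly between $a-r$ and $a$. Each run of $a$'s must stand just before a marker or at the end. Conversely, deleting the largest letters from a barred word leaves a barred word. Each copy of $a$ contributes one factor $q$ for every marker to its right. So the letter $a$ contributes ${j+\kappa_a+k\brack k}$, and the product over $a$ is $P(q^j)/(q;q)_k^n$.
\end{proof}

At $t=\infty$ the last sum in \eqref{eq-prod} has the expansion $-\sum_{l\ge1}t^{-l}P(q^{-l})$, whose first nonzero term has $l=L+k+1$. Hence $A$ has degree $(\nu-1)k$ in $t$. Moreover,
\begin{equation}\label{eq-values}
A(0,q)=\prod_{a=1}^n{\kappa_a+k\brack k},\qquad A(1,q)=\frac{[m]_q!}{([k]_q!)^n}.
\end{equation}

The zeros of $A$ will be described by an auxiliary function. Let $\bfa=(a_l)_{l\ge1}$ and $\bfb=(b_l)_{l\ge1}$ be finitely supported sequences of nonnegative integers. Define $\psi_j\in\ZZ[q]$ and $W(x)$ by
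\begin{align}
\sum_{j\in\ZZ}\psi_jz^j&=(1-z)^{\nu-1}\prod_{l\ge1}(1-q^lz)^{a_l}(1-q^l/z)^{b_l},\label{eq-psi}\\
W(x)&=\sum_{j\in\ZZ}\psi_j\,\frac{xq^j}{(x+q^j)(x+q^{j+1})}.\label{eq-W}
\end{align}
For $1\le i\le\nu-1$ we write
\begin{equation}\label{eq-cuvw}
c=c_i=\frac{\nu-i}{i},\qquad w=c+1=\frac{\nu}{i},\qquad u=ic+1,\qquad v=i+1 .
\end{equation}
For $1\le s\le k$, let $\bfa^s$ consist of $k-s$ entries $\nu$ followed by zeros. Let $\bfb^s$ consist of $s-1$ entries $\nu$, then $L$ entries $1$, then zeros.

Our main results follow from the three theorems below, which are proved in Subsections 2.1--2.3.

\begin{theorem}\label{th-roots}
For $1\le i\le\nu-1$, the function $W$ has a unique zero $x_i=x_i(\bfa,\bfb)\in\QQ[[q]]$ of order $i$. These zeros have the following properties.
\begin{itemize}
\item[\rm(i)] $x_i=q^i\big(c_i+c_i'q+O(q^2)\big)$, where
$\displaystyle c_i'=\frac{w(a_1-w)}{u}+\frac{w(w-b_1c)}{v}$.
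\item[\rm(ii)] $x_i(\bfa,\bfb)\,x_{\nu-i}(\bfb,\bfa)=q^\nu$.
\item[\rm(iii)] Let $\nu=2i$. If $\bfa=\bfb$, then $x_i=q^i$. Otherwise, let $U$ be the least index with $a_U\ne b_U$. Then
$$x_i=q^i\Big(1+\frac{2(a_U-b_U)}{i+1}\,q^U+O(q^{U+1})\Big).$$
\item[\rm(iv)] With $y_{s,i}=q^{L+(s-1)\nu}x_i(\bfa^s,\bfb^s)$, we have
$$A(t,q)=A(0,q)\prod_{s=1}^k\prod_{i=1}^{\nu-1}(1+y_{s,i}\,t).$$
\end{itemize}
\end{theorem}

We call the $y_{s,i}$ the {\em roots} of $A$, and those with a given $s$ form the {\em $s$-th block}. They have distinct orders in $q$. We have $\bfa^s=\bfb^s$ exactly when $r=1$ and $2s=k+1$. So (iii) yields the root $q^{m/2}$ in the case \eqref{eq-exc}.

All roots lie in $\QQ((q))$, and $\QQ((q))\cap\CC(q)=\QQ(q)$. Hence $A$ has the same factorization, and the same Galois group, over $\CC(q)$ as over $\QQ(q)$. From now on we work over $\QQ(q)$.

Call a set $J\subseteq[\nu-1]$ {\em integral} for $(\bfa,\bfb)$ if the elementary symmetric functions of $\{x_i(\bfa,\bfb):i\in J\}$ lie in $\ZZ((q))$.

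\begin{theorem}\label{th-integral}
\begin{itemize}
\item[\rm(i)] Let $G$ be a factor of $A$ over $\QQ(q)$, fix $s$, and let $J$ be the set of $i$ such that $y_{s,i}$ is a root of $G$. Then $J$ is integral for $(\bfa^s,\bfb^s)$, and $\{\nu-i:i\in J\}$ is integral for $(\bfb^s,\bfa^s)$.
\item[\rm(ii)] Let $J\ne\emptyset$ be integral for $(\bfa,\bfb)$ and let $i=\min J$. Put $\epsilon=1$ if $i+1\in J$, and $\epsilon=0$ otherwise. Then $c$ is a positive integer, the number
\begin{equation}\label{eq-X}
X=c_i'+\epsilon c_{i+1}=\epsilon c+\frac{w(a_1-w)}{u}+\frac{w(w-b_1c-\epsilon)}{v}
\end{equation}
is an integer, and $u$ divides $w(a_1-w)(c-1)$. If $c=1$, then $J=\{\nu/2\}$, and either $\bfa=\bfb$ or $i+1$ divides $2(a_U-b_U)$.
\item[\rm(iii)] Suppose also that $i\ge2$. Then $c=1$ in each of the following cases: $a_1=1$; \ $a_1=b_1=0$ and $\nu\ne20$; \ $a_1=0$ and $b_1=\nu>180$.
\end{itemize}
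\end{theorem}

When $r=k=1$ we write $y_i$ for $y_{1,i}$, so that $y_iy_{n-i}=q^n$. For $1\le i\le h$ we call $\{y_i,y_{n-i}\}$ the {\em $i$-th pair}. Let $\Gamma\le B_h$ be the Galois group of $A_n^*$ over $\QQ(q)$.

\begin{theorem}\label{th-local}
Let $n\ge5$, let $p$ be a prime with $n/2<p<n$, and put $\sigma=n-p$.
\begin{itemize}
\item[\rm(i)] For each $i$ with $\sigma<i\le h$, some element of $\Gamma$ moves the $i$-th pair and preserves the $j$-th pair for all $j<\sigma$ and all $j>i$.
\item[\rm(ii)] Some element of $\Gamma$ exchanges the two roots of one pair and fixes all other roots.
\end{itemize}
\end{theorem}

Two values of $n$ need the following standard fact.

\begin{lemma}\label{lem-eis}
If $p$ is a prime with $(n+1)/2<p\le n$, then $A_n(t,1)$ has an irreducible factor of degree $p-1$ over $\QQ_p$.
\end{lemma}
\begin{proof}
Since $A_n(t,1)=(1-t)^{n+1}\sum_{j\ge0}(j+1)^nt^j$, Fermat's theorem gives
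$$A_n(t,1)\equiv(1-t)^{p-1}A_{n-p+1}(t,1)\pmod p.$$
Here $A_{n-p+1}(1,1)=(n-p+1)!$ is prime to $p$, while $p$ divides $A_n(1,1)=n!$ exactly once. So the factor of degree $p-1$ given by Hensel's lemma is an Eisenstein polynomial in $t-1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th-perm}.}
There is a single block and $\bfa^1=0$. Suppose that $A^*$ has a nontrivial factorization.

\noindent{\bf Case 1:} $r=1$ and $n\ne20$. Let $J$ index the roots of a factor that does not have the root $y_1$. Since $a_1=b_1=0$, Theorem \ref{th-integral} gives $J=\{n/2\}$. But $y_{n/2}$ is not a root of $A^*$.

\noindent{\bf Case 2:} $r=1$ and $n=20$. By Lemma \ref{lem-eis} with $p=19$, the polynomial $A^*(t,1)$, of degree $18$, is irreducible over $\QQ$. By Gauss's lemma, a factorization of $A^*$ can be taken in $\ZZ[t,q]$. It would specialize to a factorization of $A^*(t,1)$ with the same degrees.

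\noindent{\bf Case 3:} $r\ge2$. Let $J$ index the roots of a factor that does not have the root $y_{1,\nu-1}$. The set $\{\nu-j:j\in J\}$ is integral for $(\bfb^1,\bfa^1)$, and its least element $i$ is at least $2$. The first entries of these two sequences are $1$ and $0$. So Theorem \ref{th-integral} gives $c=1$ and then $i+1\mid2$, a contradiction.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th-gal}.}
By Theorem \ref{th-perm}, $\Gamma$ is transitive on the roots of $A_n^*$. This settles $n=3,4$, so let $n\ge5$. By transitivity and Theorem \ref{th-local}(ii), $\Gamma$ contains the exchange within every pair. It remains to show that the transitive group $\overline\Gamma$ induced on the pairs is $\mathfrak S_h$. This is clear for $n=5$, so let $n\ge6$.

Let $p$ be the largest prime below $n$, and $\sigma=n-p$. We claim that, for $\sigma\le i\le h$, the group $\overline\Gamma$ contains all permutations of $[h]$ supported on $\{\sigma,\ldots,i\}$. For $i=\sigma+1$, the element of Theorem \ref{th-local}(i) acts as the required transposition. For larger $i$, it conjugates a transposition of $\{\sigma,\ldots,i-1\}$ into one that moves $i$. The claim follows by induction.

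Call two pairs equivalent if they are equal or their transposition lies in $\overline\Gamma$. The equivalence classes are permuted transitively. So they have a common size $f$, which divides $h$, and $f\ge h-\sigma+1$ by the claim. We must show that $f=h$, and this holds whenever $2\sigma\le h+1$.

For $n\ge30$, Nagura's theorem \cite{Nagura} provides a prime between $5n/6$ and $n$, so $2\sigma<n/3<h+1$. For $6\le n<30$, inspection shows that $2\sigma\le h+1$ except when $n=10$ or $11$. In those two cases $f\ge2$. For $n=11$ we are done, because $h=5$ is prime. For $n=10$ we have $h=4$, and $f=2$ would make $\Gamma$ a $2$-group. But Lemma \ref{lem-eis} with $p=7$ shows that $3$ divides the order of the Galois group of $A^*_{10}(t,1)$, and hence that of $\Gamma$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th-word}.}
Note that $\nu>50k^2\ge200$. Suppose that $A=FG$ with $F,G\in\ZZ[t,q]$, where $F$ has the root $y_{1,\nu-1}$ and $G$ divides $A^*$ over $\QQ(q)$. Suppose also that $G$ has positive degree in $t$. We derive a contradiction in three steps.

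\noindent{\bf Step 1:} {\em $G$ has no root in the first block.}
Otherwise, Theorem \ref{th-integral}(i) gives a nonempty integral set for $(\bfb^1,\bfa^1)$ with least element $i\ge2$. The first entries of these sequences are $0$ or $1$, and $\nu$. By parts (ii) and (iii) of that theorem, $\nu=2i$ and $i+1$ divides $2\nu$ or $2(\nu-1)$. As $\nu\equiv-2\pmod{i+1}$, this forces $i\le5$, which is false.

\noindent{\bf Step 2:} {\em The first root of $G$ has $c\ge2$.}
Let $y_{s,i}$ be the root of $G$ of least order, and let $D=L+(s-1)\nu+i$ be that order. By Step 1, $s\ge2$. We apply Theorem \ref{th-integral}(ii) to the roots of $G$ in the $s$-th block, and keep its notation.

Suppose that $c=1$, so that $\nu=2i$. We cannot have $\bfa^s=\bfb^s$, since then $y_{s,i}$ would be the root removed from $A^*$. So $i+1$ divides $2|a_U-b_U|$, which is $2$, $2\nu$ or $2(\nu-1)$. Again this forces $i\le5$. Hence $c\ge2$.

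\noindent{\bf Step 3:} {\em A bound from cyclotomic factors.}
Taking the product over the roots of $G$, we get
\begin{equation}\label{eq-G1}
\frac{G(1,q)}{G(0,q)}=\prod(1+y)=1+c\,q^D+Xq^{D+1}+O(q^{D+2}).
\end{equation}
By \eqref{eq-values}, the left side is a product $\prod_{e\ge2}\Phi_e^{m_e}$ with $m_e\in\ZZ$. Since $A(0,q)$ has no factor $\Phi_e$ with $e>L+k$, we have $0\le m_e\le\lfloor m/e\rfloor$ for such $e$. Rewrite the product as
$$\prod_{j\ge1}(1-q^j)^{-\beta_j},\qquad \beta_j=-\sum_{l\ge1}\mu(l)\,m_{lj}.$$
Then \eqref{eq-G1} gives $\beta_D=c$ and $\beta_{D+1}=X$. For $j\ge D$ we have $j>L+\nu>L+k$, and also $m/j<k$. Therefore
\begin{equation}\label{eq-bound}
\max\{c,|X|\}\le\sum_{l\ge1}\Big\lfloor\frac{k-1}{l}\Big\rfloor\le\sum_{j=1}^{k-1}2\sqrt j\le\frac43k^{3/2}.
\end{equation}
The middle inequality holds because $j$ has at most $2\sqrt j$ divisors. If $i=1$, then $c=\nu-1$, contrary to \eqref{eq-bound}. So $i\ge2$.

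In the $s$-th block, $b_1=\nu=iw$ and $a_1\in\{0,iw\}$. We know that $u\mid w(a_1-w)(c-1)$, and $c(i-1)\equiv-w\pmod u$. For both values of $a_1$ it follows that $u\mid w^3(c-1)$. Hence $i<w^3$ and $\nu<w^4$. On the other hand, \eqref{eq-X} gives
$$
-X\ge w^2\,\frac{ic-1}{i+1}-\frac{w^2}{c}-c\ge w^2\Big(\frac{2c-1}{3}-\frac1c-\frac{c}{w^2}\Big)\ge\frac{w^3}{11}.
$$
For $c=2$ the last inequality reads $5/2\ge27/11$. For $c\ge3$ the bracket is at least $(8c-11)/12\ge(c+1)/11$. Together with \eqref{eq-bound}, this yields
$$\nu<w^4\le(44/3)^{4/3}k^2<36k^2,$$
a contradiction.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor-int}.}
For $r=1$, identity \eqref{eq-prod} implies $A(tq^m,1/q)=A(t,q)$. So the roots of $A^*$ can also be written as Laurent series $Y_1,\ldots,Y_d\in\QQ((1/q))$. Being algebraic, they converge for large $q$. At a large integer $q$ their values are distinct algebraic integers, since $A^*(0,q)=1$.

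Suppose that a permutation group $H$ is the Galois group of these values for infinitely many $q$. Let $f\in\ZZ[Z_1,\ldots,Z_d]$ be $H$-invariant, and write $f(Y_1,\ldots,Y_d)$ as a polynomial in $\QQ[q]$ plus a remainder $O(1/q)$. At each of these $q$, the value of $f$ is an integer. So the remainder has bounded denominator there and tends to zero. It thus vanishes at arbitrarily large $q$, and hence identically.

Every $H$-invariant of the $Y_j$ therefore lies in $\QQ(q)$. It follows that $H$ contains the Galois group of $A^*$ over $\QQ(q)$. By Theorems \ref{th-perm} and \ref{th-word}, $H$ is transitive. If $k=1$, then $H$ contains $B_h$ by Theorem \ref{th-gal}. It also preserves the pairs, so $H=B_h$. There are only finitely many possible $H$, and the corollary follows.\qed

\subsection{Expanding the roots}
\noindent{\bf Proof of Theorem \ref{th-roots}.}
For $1\le i\le\nu-1$, put $E_i(\eta)=(1+\eta)W(q^i\eta)$. From \eqref{eq-W},
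\begin{multline}\label{eq-local}
E_i(\eta)=\frac{\psi_{i-1}\,\eta}{1+q\eta}+\frac{\psi_i\,\eta}{\eta+q}\\
+(1+\eta)\sum_{l\ge1}q^l\left(\frac{\psi_{i-1-l}\,\eta}{(1+q^l\eta)(1+q^{l+1}\eta)}+\frac{\psi_{i+l}\,\eta}{(\eta+q^l)(\eta+q^{l+1})}\right).
\end{multline}
We regard $E_i$ as an element of $\ZZ[\eta^{\pm1}][[q]]$. By \eqref{eq-psi},
\begin{equation}\label{eq-psi1}
(-1)^j\psi_j=\binom{\nu-1}{j}+q\left(a_1\binom{\nu-1}{j-1}+b_1\binom{\nu-1}{j+1}\right)+O(q^2).
\end{equation}
Hence $E_i\equiv\psi_{i-1}(0)(\eta-c_i)\pmod q$. By the formal implicit function theorem, $E_i$ has a unique zero $\eta\in\QQ[[q]]$ with nonzero constant term, and that term is $c_i$. This defines $x_i=q^i\eta$.

(i) We use the conventions $1/c_0=c_\nu=0$. Then $c/c_{i-1}=1-w/u$ and $c_{i+1}=c-w/v$. So \eqref{eq-psi1} gives
$$
-\frac{\psi_i}{\psi_{i-1}}=c+q\Big(\frac{a_1w}{u}-\frac{b_1cw}{v}\Big)+O(q^2).
$$
The remaining terms of order $q$ in $E_i/\psi_{i-1}$, evaluated at $\eta=c$, add up to
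$$
q\Big(1-c^2+(1+c)\Big(c_{i+1}-\frac{c}{c_{i-1}}\Big)\Big)=q\Big(\frac{w^2}{u}-\frac{w^2}{v}\Big).
$$
Solving $E_i=0$ to first order gives the formula for $c_i'$.

(ii) Exchanging $\bfa$ and $\bfb$ replaces $\psi_j$ by $(-1)^{\nu-1}\psi_{\nu-1-j}$. The fraction in \eqref{eq-W} is unchanged under $(x,j)\mapsto(q^\nu/x,\nu-1-j)$. The assertion follows by uniqueness.

(iii) If $\bfa=\bfb$, then $x_i=q^i$ by (ii). In general, the product \eqref{eq-psi} for $(\bfa,\bfb)$ is the one for $(\bfb,\bfb)$ multiplied by $1-(a_U-b_U)q^Uz+O(q^{U+1})$. So, modulo $q^{U+1}$, the value $E_i(1)$ changes from $0$ to
$$
-(a_U-b_U)\,q^U\big(\psi_{i-2}(0)+\psi_{i-1}(0)\big)=-\frac{2(a_U-b_U)}{i+1}\,q^U\psi_{i-1}(0).
$$
This gives the stated expansion.

(iv) Fix $s$, and put $N=L+(s-1)\nu$. Since $P(q^{-l})=0$ for $1\le l\le L+s$, we have
\begin{equation}\label{eq-shift}
t^{L+s}\sum_{j\ge0}t^jP(q^j)=\sum_{j=0}^m\frac{p_jq^{-j(L+s)}}{1-tq^j}.
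\end{equation}
Up to a sign and a power of $q$, the polynomial $P(zq^{-L-s})$ equals $z^N(1-z)\sum_j\psi_jz^j$, where $\psi_j$ is formed from $(\bfa^s,\bfb^s)$. At $t=-q^{-N}/x$, the right side of \eqref{eq-shift} is therefore a nonzero multiple of
$$
\sum_j(\psi_j-\psi_{j-1})\frac{x}{x+q^j}=-(1-q)W(x).
$$
By \eqref{eq-prod}, $A$ vanishes at $t=-1/y_{s,i}$. These $(\nu-1)k$ zeros are distinct, so there are no others.\qed

\subsection{Proof of Theorem \ref{th-integral}}
(i) The ring $R=\ZZ[[q]]$ is a unique factorization domain, and so is integrally closed. By \eqref{eq-values}, $A(0,q)$ is a unit of $R$. Hence $Q(Y)=\prod_{s,i}(Y-y_{s,i})$ lies in $R[Y]$, and all roots are integral over $R$.

Let $1\le s<k$ and $N=L+s\nu$. The roots in the first $s$ blocks have order less than $N$, and the others have order greater than $N$. Also $\prod_{i=1}^{\nu-1}c_i=1$. So, after division by a power of $q$, the polynomial $Q(q^NY)\in R[Y]$ is congruent to $\pm Y^{(k-s)(\nu-1)}$ modulo $q$. By Hensel's lemma, the monic polynomial whose zeros are the $q^{-N}y_{s',i}$ with $s'>s$ lies in $R[Y]$. It follows that each block is the zero set of a polynomial over the fraction field of $R$.

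Now take the greatest common divisor of the polynomial of the $s$-th block with the polynomial whose zeros are the roots of $G$. We see that $\prod_{i\in J}(Y-y_{s,i})$ has coefficients in the fraction field of $R$, and hence in $R$. So $J$ is integral. The same holds for its complement in $[\nu-1]$.

Consequently $\prod_{i\in J}c_i$ and $\prod_{i\notin J}c_i$ are positive integers with product $1$. Thus $\prod_{i\in J}x_i$ is a unit of $\ZZ((q))$, and the elementary symmetric functions of the $1/x_i$ with $i\in J$ also lie in $\ZZ((q))$. Theorem \ref{th-roots}(ii) now gives the second assertion.

\medskip
(ii) We have $\sum_{j\in J}x_j=c\,q^i+Xq^{i+1}+O(q^{i+2})$, so $c$ and $X$ are integers. Formula \eqref{eq-X} follows from Theorem \ref{th-roots}(i) and $c_{i+1}=c-w/v$. Multiplying it by $v$ shows that $u\mid w(a_1-w)v$. Since $cv\equiv c-1\pmod u$, we obtain $u\mid w(a_1-w)(c-1)$.

Suppose that $c=1$, so that $i=\nu/2$. If $J$ had a second smallest element $j$, then the second elementary symmetric function would have lowest coefficient $c_j$, and $0<c_j<1$. So $J=\{\nu/2\}$, and Theorem \ref{th-roots}(iii) gives the last assertion.

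\medskip
(iii) Assume that $i\ge2$ and $c\ge2$. Note that $u\equiv1\pmod c$.

\noindent{\bf Case 1:} $a_1=1$. By (ii), $u$ divides $c(c^2-1)$, and hence divides $c^2-1$. The quotient is positive and congruent to $-1$ modulo $c$, so it is at least $c-1$. This gives $u\le c+1$, whereas $u\ge2c+1$.

\noindent{\bf Case 2:} $a_1=0$. By (ii), $(c+1)^2(c-1)=(ic+1)(jc-1)$ for some integer $j\ge1$. Equivalently,
$$
fc=j-i+1,\qquad\text{where } f=c+1-ij .
$$
If $f\ge1$, then $j>c$, and so $ij>c+1$, which is absurd. If $f=0$, then $j=i-1$ and $w=i(i-1)$. If $f\le-1$, then
$$c+1+|f|=ij\ge i=j+1+|f|c.$$
This forces $|f|=j=1$, and so $w=i-1$. Two subcases remain.

\noindent{\bf Subcase 2.1:} $w=i-1$. Here $i\ge4$ and $u=w^2$, so \eqref{eq-X} shows that $v$ divides $w(w-b_1c-\epsilon)$. Modulo $v$ we have $w\equiv-2$, $c\equiv-3$ and $\nu\equiv2$. If $b_1=0$, then $v\mid4+2\epsilon$, which gives $i=5$ and $\nu=20$. If $b_1=\nu$, then $v\mid8-2\epsilon$, which gives $i\le7$ and $\nu\le42$.

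\noindent{\bf Subcase 2.2:} $w=i(i-1)$. Here $i\ge3$ and $u=(i-1)^2v$, so \eqref{eq-X} shows that $v$ divides $w(w-b_1c-\epsilon)-i^2$. Modulo $v$ we have $w\equiv2$, $c\equiv1$ and $\nu\equiv-2$. If $b_1=0$, then $v\mid3-2\epsilon$, which is impossible. If $b_1=\nu$, then $v\mid7-2\epsilon$, which gives $i\le6$ and $\nu\le180$.

All these values of $\nu$ are excluded by hypothesis, so $c=1$.\qed

\subsection{Proof of Theorem \ref{th-local}}
In this subsection $r=k=1$, so that $\nu=n$ and $\psi_j=(-1)^j\binom{n-1}{j}$. Up to a nonzero constant and a power of $y$, the polynomial $A_n(-1/y,q)$ equals $W(y)\prod_{j=0}^n(y+q^j)$. In particular, in any field extension of $\QQ(q)$, a nonzero zero $\eta$ of $E_i$ gives a root $q^i\eta$ of $A_n$. The Galois group of $A_n^*$ over such an extension is a subgroup of $\Gamma$.

The prime $p$ is odd, and $1\le\sigma\le h<p$. For $0\le j\le n-1$, Kummer's theorem on binomial coefficients gives
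\begin{equation}\label{eq-kummer}
\mathrm{ord}_p\,\psi_j=\begin{cases}1&\text{if }\sigma\le j\le p-1,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $j<\sigma$, both $\psi_{j-1}$ and $\psi_j$ are $p$-adic units. So the implicit function theorem applies over $\ZZ_p$, and $y_j\in q^j\,\ZZ_p[[q]]^\times$.

For $\sigma<j\le h$, both $\psi_{j-1}$ and $\psi_j$ have valuation $1$, and $c_j$ and $1+c_j=n/j$ are units. We have $p-j>j-\sigma$, because $2j<n$. So the first term of \eqref{eq-local} not divisible by $p$ is the one containing $\psi_{\sigma-1}$, and
\begin{equation}\label{eq-modp}
E_j=p\,S_j+q^{j-\sigma}\big(\psi_{\sigma-1}\,\eta(1+\eta)+qT_j\big),\qquad S_j,T_j\in\ZZ_p[\eta^{\pm1}][[q]].
\end{equation}
Modulo $q$, the series $S_j$ is a unit multiple of $\eta-c_j$.

\medskip
(i) Let $\lambda=i-\sigma$, and choose $\pi$ with $\pi^{\lambda+1}=p$. Put
$$\xi=q/\pi,\qquad \mathcal O=\ZZ_p[\pi],\qquad R=\mathcal O[[\xi]].$$
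Then $R$ is a unique factorization domain containing $\ZZ_p[[q]]$, and $\pi$ and $\xi$ are primes of $R$. Let $K$ be its fraction field, viewed inside $\QQ_p(\pi)((q))$.

If $j<\sigma$, then $y_j\in R$. If $i<j\le h$, then $q^{j-\sigma}/p\in\xi R$. So by \eqref{eq-modp} the implicit function theorem applies to $E_j/p$ over $\mathcal O[[\xi]]$, and again $y_j\in R$. Hence the Galois group over $K$ fixes all these pairs. It suffices to show that it does not preserve the $i$-th pair.

Write $y_i=q^i\eta$. By \eqref{eq-modp}, the coefficients of $q^0,\ldots,q^{\lambda-1}$ in $\eta$ are $p$-integral, while that of $q^\lambda$ has valuation $-1$. Since $n-2i\ge1$, the same is true of
$$
Z=q^{-2i}(q^i+y_i)(q^i+y_{n-i})=(1+\eta)\big(1+q^{n-2i}/\eta\big).
$$
The constant term of $Z$ is the unit $1+c_i$. The coefficient of $\xi^\lambda$ in $Z$ has valuation $-1+\lambda/(\lambda+1)<0$, so $Z\notin R$.

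Suppose that the $i$-th pair is preserved. Then $q^{2i}Z$ and $\prod_{j\ne i,n-i}(q^i+y_j)$ lie in $K$. They are integral over $R$, so they lie in $R$. Their product is $q^{i(n-1)}A_n(q^{-i},q)$, and \eqref{eq-prod} gives
$$
A_n(q^{-i},q)=\binom ni\,q^{\,i-\binom{i+1}{2}}\,[i]_q!\,[n-i]_q! .
$$
The two $q$-factorials are units of $R$. So every divisor of this product has the form $\pi^a\xi^b$ times a unit of $R$. As the constant term of $Z$ is a unit of $\mathcal O$, we conclude that $Z\in R^\times$. This contradiction proves (i).

\medskip
(ii) Put $\delta=p-\sigma$, so that $0<\delta<p$, and choose $\varpi$ with $\varpi^\delta=p$. Let $K$ be the completion of $\QQ_p(\varpi)(\tau)$ for the Gauss norm, in which the indeterminate $\tau$ has norm $1$. Its residue field is $\mathbb F_p(\bar\tau)$. Embed $\QQ(q)$ in $K$ by $q=(\varpi\tau)^2$, and write $q^{1/2}=\varpi\tau$. Then $q^{\delta/2}=p\tau^\delta$. We show that exactly one pair of roots lies outside $K$.

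For $j<\sigma$, the series $y_j$ converges in $K$ to a root of norm $|q|^j$. For $\sigma<j\le h$ we have $j-\sigma<\delta/2$, and so $|p|<|q|^{j-\sigma}$. By \eqref{eq-modp}, for $|\eta|=1$ the function $E_j/(\psi_{\sigma-1}q^{j-\sigma})$ reduces to $\eta(1+\eta)$. Hensel's lemma lifts the simple zero $-1$, giving a root in $K$ of norm $|q|^j$. Together with their images under $y\mapsto q^n/y$, these are $2h-2$ distinct roots of $A_n^*$ in $K$.

To find the last two roots, put $y=q^{n/2}\eta$ with $|\eta|=1$. Note that $\psi_p=(-1)^{n-1}\psi_{\sigma-1}$.

\noindent{\bf Case 1:} $n$ is odd. By \eqref{eq-kummer}, the largest terms of \eqref{eq-W} are those with $j=\sigma-1$, $h$ and $p$. So $W(y)/p$ reduces to
$$
\psi_h/p+\psi_{\sigma-1}\,\bar\tau^{\delta}(\eta+\eta^{-1}).
$$

\noindent{\bf Case 2:} $n$ is even. Then $\psi_{n/2}=-\psi_h$, and \eqref{eq-local} shows that $E_{n/2}/p$ reduces to
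$$
(\eta-1)\Big(\psi_h/p+\psi_{\sigma-1}\,\bar\tau^{\delta}(\eta+2+\eta^{-1})\Big).
$$
The factor $\eta-1$ comes from the root $q^{n/2}$, which is not a root of $A_n^*$.

In both cases we obtain a reduced equation
$$
\eta+\eta^{-1}=\theta_0+\theta\,\bar\tau^{-\delta},\qquad \theta_0\in\{0,-2\},\quad\theta\in\mathbb F_p^\times .
$$
Its discriminant is $(\theta_0-2+\theta\bar\tau^{-\delta})(\theta_0+2+\theta\bar\tau^{-\delta})$. Since $p$ is odd and does not divide $\delta$, the first factor has $\delta$ simple zeros in $\bar\tau$, and the second factor vanishes at none of them. So the discriminant is not a square in $\mathbb F_p(\bar\tau)$.

By Hensel's lemma, the two solutions lift to two roots of $A_n^*$ that lie in a quadratic extension of $K$ but not in $K$. They form a pair, and all other roots lie in $K$. The nontrivial element of the Galois group over $K$ is therefore the required exchange.\qed

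\begin{thebibliography}{99}
\bibitem{Carlitz} L. Carlitz, A combinatorial property of $q$-Eulerian numbers, Amer. Math. Monthly 82 (1975), 51--54.
\bibitem{CT} A. Carnevale and E. Tielker, On Denert's statistic, arXiv:2108.04700.
\bibitem{CV} A. Carnevale and C. Voll, Orbit Dirichlet series and multiset permutations, Monatsh. Math. 186 (2018), 215--233; arXiv:1607.01292.
\bibitem{Col} R. F. Coleman, On the Galois groups of the exponential Taylor polynomials, Enseign. Math. 33 (1987), 183--189.
\bibitem{Denert} M. Denert, The genus zeta function of hereditary orders in central simple algebras over global fields, Math. Comp. 54 (1990), 449--465.
\bibitem{FZ} D. Foata and D. Zeilberger, Denert's permutation statistic is indeed Euler--Mahonian, Stud. Appl. Math. 83 (1990), 31--59.
\bibitem{Han} G.-N. Han, Une transformation fondamentale sur les r\'earrangements de mots, Adv. Math. 105 (1994), 26--41.
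\bibitem{Hei} Heidrich, On the factorization of Eulerian polynomials, J. Number Theory 18 (1984), 157--168.
\bibitem{HWY} K. Huang, Y. Wen and S. H. F. Yan, Further refinements of Euler--Mahonian statistics for multipermutations, arXiv:2601.20201.
\bibitem{LZ} T. X. Li and Y. Zheng, Graphical descent--maj--inv distributions: classification and $q$-hit polynomials, arXiv:2612.10295.
\bibitem{Liu1} S.-H. Liu, $r$-Euler--Mahonian statistics on permutations, J. Combin. Theory Ser. A 208 (2024).
\bibitem{Liu2} S.-H. Liu, New $r$-Euler--Mahonian statistics involving Denert's statistic, arXiv:2508.12717.
\bibitem{Nagura} J. Nagura, On the interval containing at least one prime number, Proc. Japan Acad. 28 (1952), 177--181.
\bibitem{Raw} D. Rawlings, The $r$-major index, J. Combin. Theory Ser. A 31 (1981), 175--183.
\bibitem{Raw1} D. Rawlings, The $(q,r)$-Simon Newcomb problem, Linear Multilinear Algebra 10 (1981), 253--260.
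\bibitem{Runge} C. Runge, \"Uber ganzzahlige L\"osungen von Gleichungen zwischen zwei Ver\"anderlichen, J. Reine Angew. Math. 100 (1887), 425--435.
\bibitem{SV} C. D. Savage and M. Visontai, The $\mathbf s$-Eulerian polynomials have only real roots, Trans. Amer. Math. Soc. 367 (2015), 1441--1466.
\end{thebibliography}
\end{document}
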